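\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=35mm,right=35mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\re}{Re}
\setlist{topsep=4pt,itemsep=2pt}

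\title{An elementary proof of the singularity conjecture\\
for discrete subgroups of $\SL_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk on $\SL_2(\R)$ with finitely many possible steps,
which generate a Zariski-dense discrete subgroup. B\'enard proved that its
stationary measure on $\mathbb P^1(\R)$ is singular, and Kosenko and Tiozzo
independently did so for non-degenerate walks on cocompact groups. We give
a short proof of the full statement. It magnifies the measure at a point of
positive density and solves $N$ linear equations in $N+1$ unknowns.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\HH$ be the upper half-plane, with base point $o=i$ and boundary
$\partial\HH=\R\cup\{\infty\}$. Let $\mu$ be a probability measure on
$\PSL_2(\R)$ whose support generates, as a group, a Zariski-dense subgroup
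$\Gamma$. Draw $\gamma_1,\gamma_2,\dots$ independently with law $\mu$, and
put $X_0=e$ and $X_n=\gamma_1\cdots\gamma_n$. By a theorem of Furstenberg
\cite{Furstenberg63} (see also \cite[Part~A, Chapter~II]{BL}), the sequence
$X_no$ converges almost surely to a point $X_\infty\in\partial\HH$. The law
$\nu$ of $X_\infty$ has no atom, and it is the only probability measure on
$\partial\HH$ such that
\[
 \nu=\int g_*\nu\dd\mu(g).
\]
The question is how $\nu$ compares with the $\SO(2)$-invariant probability
measure $\leb$ on $\partial\HH$, which is equivalent to Lebesgue measure on
$\R$.

The measure $\nu$ can be absolutely continuous when $\Gamma$ is a lattice
and $\mu$ has infinite support, by Furstenberg \cite{Furstenberg71}. The
same can happen when $\mu$ has finite support and $\Gamma$ is dense, by
B\'ar\'any--Pollicott--Simon \cite{BPS} and Bourgain \cite{Bourgain}. The
\emph{singularity conjecture} of Kaimanovich and Le Prince \cite{KLP}, in
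its form for discrete groups, predicts that finite support and discreteness
together force $\nu\perp\leb$.

Historically, the problem has been divided according to the geometry of
$\Gamma$. In \emph{infinite covolume}, the limit set is Lebesgue-null
\cite{Beardon71}, and singularity follows. For \emph{non-uniform lattices},
the result goes back to Guivarc'h--Le Jan \cite{GLJ}, with other approaches
in \cite{DKN,BHM,GMT}. For \emph{uniform lattices}, particular families of
walks were treated in \cite{CLP,Kosenko,KT22}. This last case was settled
in September 2026 by B\'enard \cite{Benard}, and independently by
Kosenko--Tiozzo \cite{KT26} when $\supp\mu$ generates $\Gamma$ as a
semigroup. Bogachev \cite{Bogachev} then carried the second method over to
a large class of lattices in higher dimension.

\bigskip
We give a new proof of the complete statement, which is
\cite[Theorem~1.1]{Benard}.

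\begin{theorem}\label{thm:main}
If $\supp\mu$ is finite and the group $\Gamma$ that it generates is
discrete and Zariski-dense in $\PSL_2(\R)$, then $\nu\perp\leb$.
\end{theorem}

One argument covers the three cases above. It allows torsion, and it needs
no assumption on the semigroup generated by $\supp\mu$.

\medskip
\noindent{\bf Summary of the proof.}
We arrange that $\Gamma$ contains a dilation $h(z)=\lambda z$. To cross the
imaginary axis, the walk has to visit a strip around it, and this strip
contains only finitely many elements of $\Gamma$ modulo $h$. Linear algebra
then provides a nonzero $h$-periodic function $\varphi$ on $(0,\infty)$
whose integral against $x_*\nu$ vanishes whenever $xo$ lies to the left of
the axis (\S\ref{sec:strip}). If $\nu$ is not singular, it looks like
Lebesgue measure near some point. Magnifying this point by elements of
$\Gamma$, we obtain $\mathrm d\eta/(\eta-\xi)^2$ as a limit of multiples of
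those measures $x_*\nu$, for many $\xi<0$ (\S\ref{sec:zoom}). So $\varphi$
has integral zero against all these limits, which an explicit computation
rules out (\S\ref{sec:end}).

\paragraph{Relation to earlier proofs.}
B\'enard's proof rests on limit theorems for the winding of geodesics, on
twisted cohomology, and on the Chern class of a Picard bundle. None of these
appears here.

The closest work is that of Kosenko and Tiozzo \cite{KT26}, from which we
take the outline of the contradiction. The strip around an axis, the search
for a function annihilated by the hitting measures from that strip, and the
nonvanishing Fourier transform behind \eqref{eq:beta} all come from their
paper. Our proof differs in two steps.

First, they reach the kernel $(\eta-\xi)^{-2}$ by identifying the Na\"im
current of the walk with the Liouville current. This calls on the Martin
boundary, on a rigidity theorem that turns absolute continuity into
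estimates for the Green function, on the reflected walk, and on ergodicity
of the geodesic flow. We obtain the kernel directly, from the derivative of
the distribution function of $\nu$ at one point. Magnifying a point of
differentiability is a familiar device in proofs of Mostow rigidity; for its
use at a single conical limit point, see Tukia \cite{Tukia}.

Second, they look for $\varphi$ in $L^2$, where they invert the Green
operator on the strip and apply the structure theory of shift-invariant
subspaces. Bogachev uses von Neumann dimension for the latter step. We take
$\varphi$ periodic, and only a finite linear system remains.

\paragraph{Conventions and classical facts.}
From now on, $\mu$ is as in Theorem~\ref{thm:main}. We write $d$ for the
hyperbolic distance and $x\nu$ for $x_*\nu$. The limit set
$\Lambda\subseteq\partial\HH$ is the set of accumulation points of
$\Gamma o$; it contains $\supp\nu$. Since $\Gamma$ is a finitely generated
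non-elementary Fuchsian group, the following textbook facts apply.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:limit}
The group $\Gamma$ contains a hyperbolic element. The set $\Lambda$ is
nonempty, has no isolated point, and lies in every nonempty closed
$\Gamma$-invariant subset of $\partial\HH$ \cite[Chapter~5]{Beardon83}.
\item\label{fact:conical}
All but countably many points $p\in\Lambda\cap\R$ are \emph{conical}: there
are $g_n\in\Gamma$ and $r_n\to0^+$ such that $d(g_no,\,p+ir_n)$ is bounded.
This is obvious when $\Gamma$ is cocompact. In general, the only exceptions
are parabolic fixed points; see \cite{BM} or \cite[\S10.2]{Beardon83}.
\end{enumerate}

Conjugating $\mu$ by $g\in\PSL_2(\R)$ replaces $\nu$ by $g\nu$, which does
not affect singularity. By \ref{fact:limit}, we may thus assume that
$\Gamma$ contains
\[
 h(z)=\lambda z\qquad\text{for some }\lambda>1 .
\]
The set $\Lambda$ is infinite. Conjugation by $z\mapsto-1/z$ preserves
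$\langle h\rangle$ and exchanges the two real half-lines, so we may also
assume that
\begin{equation}\label{eq:left}
 \Lambda\cap(-\infty,0)\neq\varnothing .
\end{equation}
We set $\omega=2\pi/\log\lambda$, so that the function
$\eta\mapsto\eta^{i\omega}$ on $(0,\infty)$ is $h$-invariant.

\section{From finite support to a finite linear system}
\label{sec:strip}

In this section we construct a test function on the positive half-line
whose average is zero for every walk started on the left of the imaginary
axis. No regularity of $\nu$ is assumed.

\begin{proposition}\label{prop:test}
There is a nonzero polynomial $P\in\C[z]$ such that
\[
 \int_{(0,\infty)}P(\eta^{i\omega})\dd(x\nu)(\eta)=0
 \qquad\text{for all }x\in\Gamma\text{ with }\re(xo)<0 .
\]
\end{proposition}

\begin{proof}
Let $\ell$ be the imaginary axis, let $R=\max_{s\in\supp\mu}d(o,so)$, and
put
\[
 A=\{a\in\Gamma: d(ao,\ell)\le R\}.
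\]
This set is a union of cosets $\langle h\rangle a$. Each of them has a
representative $a$ with $ao$ within distance $R$ of the segment
$[i,\lambda i]$. As $\Gamma$ is discrete, there are finitely many such
elements. Hence
$A=\langle h\rangle a_1\cup\dots\cup\langle h\rangle a_N$ for some
$a_1,\dots,a_N\in\Gamma$.

Given a polynomial $P$, define a bounded function $\varphi$ on
$\partial\HH$ by $\varphi(\eta)=P(\eta^{i\omega})$ for $\eta\in(0,\infty)$
and $\varphi=0$ elsewhere. Set
\[
 u(x)=\int\varphi\dd(x\nu)=\E\,\varphi(xX_\infty)\qquad(x\in\Gamma).
\]
The conditions $u(a_1)=\dots=u(a_N)=0$ are $N$ homogeneous linear equations
in the coefficients of $P$. They have a solution $P\ne0$ of degree at most
$N$, which we fix. Since $\varphi\circ h=\varphi$, we have $u(hx)=u(x)$ for
all $x$. Thus $u$ vanishes on the whole of $A$.

Now let $\re(xo)<0$, and let $T=\inf\{n\ge0:xX_n\in A\}$. If
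$xX_\infty\in(0,\infty)$, then $\re(xX_no)>0$ for large $n$. One of the
geodesic segments $[xX_no,\,xX_{n+1}o]$ must then meet $\ell$. These
segments have length at most $R$, so $T<\infty$. In other words,
$\varphi(xX_\infty)=0$ on the event $\{T=\infty\}$. The strong Markov
property gives
\[
 u(x)=\E\bigl[\mathbf 1_{\{T<\infty\}}\,\varphi(xX_\infty)\bigr]
     =\E\bigl[\mathbf 1_{\{T<\infty\}}\,u(xX_T)\bigr]=0 .\qedhere
\]
\end{proof}

\section{Magnifying a point of positive density}
\label{sec:zoom}

We now see what an absolutely continuous part of $\nu$ would imply for the
translates $x\nu$. The limits below are simply images of Lebesgue measure
under M\"obius maps.

\begin{proposition}\label{prop:zoom}
Assume $\nu\not\perp\leb$. Then there is a nonempty $\Gamma$-invariant set
$\Xi\subseteq\partial\HH$ with the following property. For each
$\xi\in\Xi\cap(-\infty,0)$, there are $x_n\in\Gamma$ and $c_n>0$ such that
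$x_no\to\xi$ and
\begin{equation}\label{eq:zoom}
 c_n\int_{(0,\infty)}\varphi\dd(x_n\nu)\;\longrightarrow\;
 \int_0^\infty\frac{\varphi(\eta)}{(\eta-\xi)^2}\dd\eta
\end{equation}
for every bounded continuous function $\varphi:(0,\infty)\to\C$.
\end{proposition}

\begin{proof}
Let $F(t)=\nu((-\infty,t])$. By Lebesgue's differentiation theorem, $F'$
exists almost everywhere and is the density of the absolutely continuous
part of $\nu$. So the set of points $p\in\R$ with $0<F'(p)<\infty$ has
positive Lebesgue measure. It lies in $\supp\nu\subseteq\Lambda$, hence it
contains a conical point $p$ by \ref{fact:conical}. We fix such a point.

For $r>0$, define $\sigma_r\in\PSL_2(\R)$ by $\sigma_r(z)=p+rz$. Let $K$ be
the set of all limits in $\PSL_2(\R)$ of sequences $x_n\sigma_{r_n}$ with
$x_n\in\Gamma$ and $r_n\to0^+$. Clearly $\Gamma K=K$. Moreover $K$ is
nonempty: with $g_n,r_n$ as in \ref{fact:conical}, the distance
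$d(o,g_n^{-1}\sigma_{r_n}o)=d(g_no,\,p+ir_n)$ is bounded, so
$g_n^{-1}\sigma_{r_n}$ has a convergent subsequence. We take
\[
 \Xi=\{k(\infty):k\in K\}.
\]

Let $\xi=k(\infty)\in(-\infty,0)$, where $k$ is the limit of
$k_n=x_n\sigma_{r_n}$ as above. Then
\[
 x_no=k_n\Bigl(\frac{i-p}{r_n}\Bigr)\longrightarrow k(\infty)=\xi .
\]
Fix $t\in(0,\infty]$. For large $n$, the point $k_n(\infty)$ is negative,
so $k_n^{-1}$ maps the arc $[0,t]$ increasingly onto a compact interval of
$\R$. The endpoints of this interval converge to the real numbers
$k^{-1}(0)$ and $k^{-1}(t)$. Since $x_n^{-1}=\sigma_{r_n}k_n^{-1}$ and
$\nu$ has no atom, differentiability of $F$ at $p$ gives
\begin{align*}
 (x_n\nu)\bigl((0,t)\bigr)
 &=F\bigl(p+r_nk_n^{-1}(t)\bigr)-F\bigl(p+r_nk_n^{-1}(0)\bigr)\\
 &=r_nF'(p)\bigl(k^{-1}(t)-k^{-1}(0)\bigr)+o(r_n).
\end{align*}
The M\"obius map $k^{-1}$ has its pole at $\xi$, so its derivative is
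$\beta/(\eta-\xi)^2$ for some $\beta>0$. With $c_n=1/(\beta F'(p)r_n)$, we
obtain
\[
 c_n\,(x_n\nu)\bigl((0,t)\bigr)\longrightarrow
 \int_0^t\frac{\mathrm d\eta}{(\eta-\xi)^2}
 \qquad\text{for every }t\in(0,\infty].
\]
For finite measures on $(0,\infty)$, convergence of the distribution
functions and of the total masses implies weak convergence. This is
\eqref{eq:zoom}.
\end{proof}

\section{The obstruction to absolute continuity}
\label{sec:end}

It remains to check that the test function of \S\ref{sec:strip} cannot have
integral zero against all the limit measures of \S\ref{sec:zoom}.

\begin{lemma}\label{lem:zeros}
For every nonzero polynomial $P\in\C[z]$, the set
\[
 Z_P=\Bigl\{\xi\in(-\infty,0):
   \int_0^\infty\frac{P(\eta^{i\omega})}{(\eta-\xi)^2}\dd\eta=0\Bigr\}
\]
is closed and discrete in $(-\infty,0)$.
\end{lemma}

\begin{proof}
For real $s$, Euler's beta integral gives
\begin{equation}\label{eq:beta}
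 \kappa(s):=\int_0^\infty\frac{y^{is}}{(1+y)^2}\dd y
 =\mathrm B(1+is,1-is)=\frac{\pi s}{\sinh\pi s}\ne0,
\end{equation}
with the value $1$ at $s=0$. Write $P(z)=\sum_jb_jz^j$. The substitution
$\eta=|\xi|y$ yields
\[
 \int_0^\infty\frac{P(\eta^{i\omega})}{(\eta-\xi)^2}\dd\eta
 =\frac{Q(|\xi|^{i\omega})}{|\xi|},
 \qquad\text{where}\quad Q(z)=\sum_jb_j\,\kappa(j\omega)\,z^j .
\]
By \eqref{eq:beta}, the polynomial $Q$ is nonzero, so it has finitely many
roots. Therefore $Z_P$ is a finite union of orbits
$\{\lambda^m\xi:m\in\mathbb Z\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\nu\not\perp\leb$. Take $P$ from
Proposition~\ref{prop:test} and $\Xi$ from Proposition~\ref{prop:zoom}. Let
$\xi\in\Xi\cap(-\infty,0)$, and apply \eqref{eq:zoom} to
$\varphi(\eta)=P(\eta^{i\omega})$. For large $n$ we have $\re(x_no)<0$, so
the left-hand side is zero. Hence
\[
 \Xi\cap(-\infty,0)\subseteq Z_P .
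\]
By \ref{fact:limit}, the closure of $\Xi$ contains $\Lambda$. By
Lemma~\ref{lem:zeros}, the set $Z_P$ is closed in $(-\infty,0)$, so it
contains $\Lambda\cap(-\infty,0)$. The latter is nonempty by
\eqref{eq:left} and has no isolated point, whereas $Z_P$ is discrete. This
is a contradiction.
\end{proof}

\begin{remark}
The assumption $\nu\not\perp\leb$ served only to find the point $p$. The
proof therefore gives a pointwise statement: the distribution function $F$
does not have a finite positive derivative at any conical point of $\R$. If
$\Gamma$ is cocompact, then $F'$ vanishes at \emph{every} point where it
exists and is finite.
\end{remark}

\end{document}
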